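\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\type}{type}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
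\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Independent variables and generic initial ideals]
{Hilbert series, independent variables, and generic initial ideals of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Caminata, Cid-Ruiz and
Conca that the multigraded generic initial ideal of a prime has a
Cohen-Macaulay radical. We show that the Hilbert series of an ideal determines
how many variables of each degree can be chosen algebraically independent
modulo the ideal. The exchange property of algebraic independence then
provides a shelling.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the generic Gr\"obner degeneration of a
multihomogeneous prime ideal. With a single grading, the radical of a generic
initial ideal is generated by variables. With several gradings, it defines a
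union of coordinate subspaces that can be quite complicated. For a prime ideal,
Caminata, Cid-Ruiz and Conca \cite{CCC} found that this union is always
Cohen-Macaulay. Our aim is to derive their theorem from first principles.

Consider the polynomial ring
$S=\kk[x_{i,j}\mid 1\le i\le p,\ 0\le j\le m_i]$ over a field $\kk$, with the
$\NN^p$-grading $\deg(x_{i,j})=\ee_i$, and fix a monomial order $>$ on $S$.

\begin{headthm}[{Theorem \ref{thm_main}; \cite[Theorem A]{CCC}}]\label{thmA}
{\rm(}$\kk$ infinite{\rm)} For every $\NN^p$-homogeneous prime $P\subset S$,
the ring $S/\sqrt{\gin_>(P)}$ is Cohen-Macaulay.
\end{headthm}

The proof in \cite{CCC}, which is the only earlier one we know, combines the
following results:
\begin{itemize}
\item[--] Initial ideals of primes are equidimensional, by Kalkbrener and
Sturmfels \cite{KS}.
\item[--] The positive multidegrees of an irreducible multiprojective scheme
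are indexed by a discrete polymatroid. Castillo, Cid-Ruiz, Li, Monta\~no and
Zhang \cite{CCLMZ} proved this by studying the projections of general
hyperplane sections. Over algebraically closed fields it also follows from the
theory of Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}.
\item[--] Polymatroidal ideals have linear resolutions. This gives the
Cohen-Macaulay property after polarization, Alexander duality and the
Eagon-Reiner theorem (see \cite{HH}).
\end{itemize}
We use none of these. Instead, we look at the sets of variables that are
algebraically independent modulo an ideal $I$, \emph{in the given coordinates},
and remember only how many variables of each degree they contain. Let
$T(I)\subset\NN^p$ be the resulting set of vectors. The central observation is
the following.

\begin{headthm}[Theorem \ref{thm_types}]\label{thmB}
For every proper $\NN^p$-homogeneous ideal $I\subset S$, the set $T(I)$ depends
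only on the multigraded Hilbert series of $S/I$.
\end{headthm}

The proof consists of a count of monomials and the choice of an elimination
order. Theorem \ref{thmA} follows quickly. Since $\gin_>(P)$ is Borel-fixed,
its radical is encoded by $T(\gin_>(P))$, and this set equals $T(P)$ by Theorem
\ref{thmB}. Since $P$ is prime, $T(P)$ inherits the exchange property of
algebraic independence in a field, and this property yields a shelling.
Geometry plays no role, so irrelevant primes and arbitrary characteristic need
no separate treatment. The polymatroid property of multidegrees becomes a
by-product (Remark \ref{rem_multideg}).

Several of the ingredients have precedents. Conca, De Negri and Gorla
\cite[Proposition 2.9]{CDG} read off the minimal primes of a Borel-fixed ideal
from the extremal terms of its Hilbert series, and Lemma \ref{lem_monomial} is
their argument adapted to arbitrary monomial ideals. The comparison between the
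independent sets of an ideal and those of its initial ideals goes back to
\cite{KW,KS}. Closest in spirit is the work of Huang and Larson \cite{HL}, who
relate the algebraic matroid of an affine variety to its Gr\"obner
degenerations and to multidegrees in $(\mathbb{P}^1)^N$. Lemma
\ref{lem_exchange} is the classical fact that grouping the elements of a
matroid produces a polymatroid (see \cite[Chapter 44]{Sch}). Our shelling is
the usual lexicographic one for polymatroids (cf.\ \cite[\S 12.6]{HH}), and
shellability was already noted in \cite[Remark 5.7]{CCC}. The contribution of
this note is to join these ideas through Theorem \ref{thmB}.

\subsection*{Outline}
Section \ref{sect_prelim} contains the notation and the textbook facts that we
need. Theorem \ref{thmB} is proved in Section \ref{sect_types}, and Theorem
\ref{thmA} in Section \ref{sect_primes}.

\section{Preliminaries}\label{sect_prelim}

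Vectors in $\ZZ^p$ are compared componentwise, unless we say otherwise. We
write $|\bb|=b_1+\cdots+b_p$ and $\ttt^\bb=t_1^{b_1}\cdots t_p^{b_p}$. The
setup below remains in force until the end of the note.

\begin{setup}\label{setup}
Let $\kk$ be a field, $X_i=\{x_{i,0},\ldots,x_{i,m_i}\}$ for $1\le i\le p$, and
$X=X_1\cup\cdots\cup X_p$. Let $S=\kk[X]$, where the variables in $X_i$ have
degree $\ee_i\in\NN^p$. The ideals $I$ and $P$ are always proper and
$\NN^p$-homogeneous, and
$\Hilb_{S/I}(\ttt)=\sum_{\bb\in\NN^p}\dim_\kk([S/I]_\bb)\,\ttt^\bb$. For
$F\subseteq X$, let $x_F$ be the product of the variables in $F$, and let
$\pp_F$ be the ideal generated by $X\setminus F$.
\end{setup}

\subsection{Generic initial ideals}
A monomial ideal is \emph{Borel-fixed} if it is invariant under the upper
triangular changes of coordinates in each $X_i$. All we use is its invariance
under the automorphisms
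\begin{equation}\label{eq_borel}
x_{i,l}\longmapsto x_{i,l}+x_{i,j}\qquad
(j<l,\text{ all other variables fixed}).
\end{equation}
When $\kk$ is infinite, $\gin_>(I)$ is defined as $\init_>(g(I))$ for a general
$g\in\prod_i\mathrm{GL}_{m_i+1}(\kk)$. We take two standard facts for granted.
\begin{enumerate}[\rm (i)]
\item For any monomial order, $S/I$ and $S/\init_>(I)$ have the same Hilbert
series \cite[Theorem 15.3]{Eis}. Hence so do $S/I$ and $S/\gin_>(I)$.
\item If each $X_i$ is numbered so that $x_{i,0}>\cdots>x_{i,m_i}$, then
$\gin_>(I)$ is Borel-fixed (see \cite[Theorem 15.20]{Eis} and, for
multigradings, \cite[\S 1.1]{CDG2}).
\end{enumerate}

\subsection{Independent sets and shellings}

\begin{definition}
A subset $F\subseteq X$ is \emph{independent modulo $I$} if $I\cap\kk[F]=0$.
These subsets form a simplicial complex $\Delta(I)$. We set
\[
\type(F):=\big(|F\cap X_1|,\ldots,|F\cap X_p|\big)
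\quad\text{and}\quad
T(I):=\{\type(F)\mid F\in\Delta(I)\}.
\]
\end{definition}

The finite set $T(I)$ is closed under going down in $\NN^p$, so it is
determined by its maximal elements. If $I$ is a monomial ideal, then
$F\in\Delta(I)$ if and only if $x_F\notin\sqrt I$. In that case $\sqrt I$ is
the intersection of the ideals $\pp_F$ over the facets $F$ of $\Delta(I)$.

The next lemma is the well-known fact that pure shellable complexes are
Cohen-Macaulay \cite[Theorem 5.1.13]{BrHe}. We recall its short proof.

\begin{lemma}\label{lem_shelling}
Let $G_1,\ldots,G_h$ be subsets of $X$ of cardinality $d$. Suppose that for all
$r<s$ there are $q<s$ and $v\in G_s$ with
$G_r\cap G_s\subseteq G_q\cap G_s=G_s\setminus\{v\}$. Then
$S/(\pp_{G_1}\cap\cdots\cap\pp_{G_h})$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
Put $J_0=S$ and $J_s=J_{s-1}\cap\pp_{G_s}$. Then $J_{s-1}/J_s$ is isomorphic to
the ideal of $S/\pp_{G_s}=\kk[G_s]$ spanned by the monomials whose support lies
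in no earlier $G_r$. Let $R$ be the set of $v\in G_s$ such that
$G_s\setminus\{v\}$ lies in an earlier $G_q$. By hypothesis, a subset of $G_s$
lies in no earlier $G_r$ exactly when it contains $R$. Hence
$J_{s-1}/J_s\cong x_R\,\kk[G_s]$ has depth $d$ for every $s$. It follows that
the $d$-dimensional ring $S/J_h$ has depth at least $d$.
\end{proof}

\section{Hilbert series and independent variables}\label{sect_types}

In this section, we recover $T(I)$ from the Hilbert series. We begin with
monomial ideals.

\begin{lemma}\label{lem_monomial}
Let $I\subset S$ be a monomial ideal. The substitution $t_i=1-z_i^{-1}$ turns
the rational function $\Hilb_{S/I}(\ttt)$ into a Laurent polynomial $L(\zz)$,
and the maximal exponent vectors of $L(\zz)$ are the maximal elements of $T(I)$.
\end{lemma}

\begin{proof}
Let $N\ge1$ be an upper bound for the exponents in the minimal generators of
$I$. Let $U$ be the finite set of monomials outside $I$ with all exponents at
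most $N$. For $u\in U$, let $Z_u$ be the set of variables with exponent exactly
$N$ in $u$.

Lowering to $N$ all the exponents of a monomial that exceed $N$ does not affect
membership in $I$. So the monomials outside $I$ are the products $uw$, where
$u\in U$ and $w$ is a monomial of $\kk[Z_u]$, and this expression is unique. In
particular, each $Z_u$ belongs to $\Delta(I)$. Conversely, each
$F\in\Delta(I)$ equals $Z_u$ for $u=x_F^N$. Thus
$T(I)=\{\type(Z_u)\mid u\in U\}$, and
\[
\Hilb_{S/I}(\ttt)=\sum_{u\in U}\frac{\ttt^{\deg(u)}}{(\one-\ttt)^{\type(Z_u)}},
\qquad
L(\zz)=\sum_{u\in U}\zz^{\type(Z_u)}\prod_{i=1}^p(1-z_i^{-1})^{\deg(u)_i}.
\]
The summand of $L(\zz)$ indexed by $u$ is $\zz^{\type(Z_u)}$ plus terms with
smaller exponent vectors. Therefore every exponent vector of $L(\zz)$ lies
below an element of $T(I)$. Also, if $\bb$ is maximal in $T(I)$, then the
coefficient of $\zz^\bb$ is the number of $u\in U$ with $\type(Z_u)=\bb$, which
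is positive. The claim follows.
\end{proof}

\begin{theorem}\label{thm_types}
Assume Setup \ref{setup}. The set $T(I)$ is determined by $\Hilb_{S/I}(\ttt)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_monomial}, the set $T:=T(\init_>(I))$ is determined by
$\Hilb_{S/I}(\ttt)$. In particular, it is the same for all monomial orders. We
check that $T=T(I)$.

The initial monomial of a nonzero element of $I\cap\kk[F]$ lies in
$\init_>(I)\cap\kk[F]$. Hence $\Delta(\init_>(I))\subseteq\Delta(I)$, and so
$T\subseteq T(I)$.

Conversely, let $F\in\Delta(I)$. Choose a lexicographic order $\succ$ in which
the variables of $F$ are the smallest ones. A polynomial whose initial monomial
lies in $\kk[F]$ then lies entirely in $\kk[F]$. As $I\cap\kk[F]=0$, we get
$F\in\Delta(\init_\succ(I))$, and so $\type(F)\in T$.
\end{proof}

\section{The generic initial ideal of a prime}\label{sect_primes}

In this section, we apply Theorem \ref{thm_types} to a prime ideal and a
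Borel-fixed ideal with the same Hilbert series. We need one lemma for each of
them.

\begin{lemma}\label{lem_exchange}
Let $P\subset S$ be a prime ideal, and let $\ba,\bb\in T(P)$ with
$|\ba|<|\bb|$. Then there is an index $i$ such that $a_i<b_i$ and
$\ba+\ee_i\in T(P)$.
\end{lemma}

\begin{proof}
Choose $F,G\in\Delta(P)$ of types $\ba$ and $\bb$ with $|F\cap G|$ as large as
possible. Each of them gives an algebraically independent family in the
fraction field of $S/P$. Since $|F|<|G|$, some $x\in G$ is transcendental over
the subfield generated by $\kk$ and $F$. Then $x\notin F$ and
$F\cup\{x\}\in\Delta(P)$. Say $x\in X_i$, so that $\ba+\ee_i\in T(P)$.

Suppose that $a_i\ge b_i$. As $x\in(G\setminus F)\cap X_i$, there is some
$y\in(F\setminus G)\cap X_i$. Then $(F\cup\{x\})\setminus\{y\}$ is independent,
has type $\ba$, and has a larger intersection with $G$ than $F$ does. This
contradiction shows that $a_i<b_i$.
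\end{proof}

For $\bb\in\NN^p$ with $b_i\le m_i+1$ for all $i$, let $F_\bb\subseteq X$
consist of the last $b_i$ variables of each $X_i$. Note that
$F_\bb\subseteq F_\bc$ if and only if $\bb\le\bc$, and that
$F_\bb\cap F_\bc=F_{\min(\bb,\bc)}$, where the minimum is componentwise. The
following description is standard (cf.\ \cite[Lemmas 2.1 and 2.2]{CDG}).

\begin{lemma}\label{lem_borel}
Let $I\subset S$ be a Borel-fixed monomial ideal. The facets of $\Delta(I)$ are
the sets $F_\bb$ with $\bb$ maximal in $T(I)$.
\end{lemma}

\begin{proof}
Let $F$ be a facet, and suppose that $x_{i,j}\in F$ and $x_{i,l}\notin F$ for
some $j<l$. Then $x_Fx_{i,l}\in\sqrt I$. The automorphism \eqref{eq_borel}
preserves $\sqrt I$ and fixes $x_F$, so $x_Fx_{i,j}\in\sqrt I$. This forces
$x_F\in\sqrt I$, a contradiction. Thus every facet has the form $F_\bc$.

A face of type $\bb$ lies in some facet $F_\bc$, and then $\bb\le\bc$ and
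$F_\bb\subseteq F_\bc$. So $F_\bb\in\Delta(I)$ for all $\bb\in T(I)$, and the
facets are the maximal sets among these.
\end{proof}

We can now prove Theorem \ref{thmA}, together with a description of the
radical.

\begin{theorem}\label{thm_main}
Assume Setup \ref{setup}. Let $P\subset S$ be a prime ideal, and let
$I\subset S$ be a Borel-fixed monomial ideal with
$\Hilb_{S/I}(\ttt)=\Hilb_{S/P}(\ttt)$. Let $\mathcal B$ be the set of maximal
elements of $T(P)$. Then:
\begin{enumerate}[\rm (i)]
\item $\sqrt I=\bigcap_{\bb\in\mathcal B}\pp_{F_\bb}$.
\item $\Delta(I)$ is pure and shellable, and $S/\sqrt I$ is Cohen-Macaulay.
\end{enumerate}
In particular, if $\kk$ is infinite, then $S/\sqrt{\gin_>(P)}$ is
Cohen-Macaulay for every monomial order $>$.
\end{theorem}

\begin{proof}
(i) Theorem \ref{thm_types} gives $T(I)=T(P)$. By Lemma \ref{lem_borel}, the
facets of $\Delta(I)$ are the sets $F_\bb$ with $\bb\in\mathcal B$.

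(ii) By Lemma \ref{lem_exchange}, all $\bb\in\mathcal B$ have the same sum
$d=|\bb|$, so $\Delta(I)$ is pure. We list $\mathcal B$ in increasing
lexicographic order and verify the hypothesis of Lemma \ref{lem_shelling}.

Suppose that $\bb$ precedes $\bc$. Let $j$ be the first index where they
differ, so that $b_j<c_j$. Set $\ba=\bc-\ee_j\in T(P)$. Lemma
\ref{lem_exchange} provides an index $i$ with $a_i<b_i$ and
$\bc':=\ba+\ee_i\in T(P)$. Since $a_l\ge b_l$ for all $l\le j$, we have $i>j$.
Hence $\bc'$ precedes $\bc$, and $\bc'\in\mathcal B$ because $|\bc'|=d$. From
$\min(\bb,\bc)\le\ba=\min(\bc',\bc)$ we obtain
\[
F_\bb\cap F_\bc\;\subseteq\;F_\ba\;=\;F_{\bc'}\cap F_\bc ,
\]
and $F_\ba$ is $F_\bc$ with one variable removed. So the order is a shelling,
and $S/\sqrt I$ is Cohen-Macaulay by Lemma \ref{lem_shelling}.

For the last assertion, number each $X_i$ decreasingly with respect to $>$.
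Then $I=\gin_>(P)$ satisfies the hypotheses, by the two facts recalled in
Section \ref{sect_prelim}.
\end{proof}

The example below shows why one has to pass from independent sets to their
types: the facets of $\Delta(\gin_>(P))$ need not be independent modulo $P$.

\begin{example}
Take $p=2$ and $m_1=m_2=2$, and let $P$ be generated by the $2$-minors of the
$2\times3$ matrix $(x_{i,j})$. A set of variables is independent modulo $P$ if
and only if it contains no $2\times2$ submatrix. Thus
$\mathcal B=\{(1,3),(2,2),(3,1)\}$, and Theorem \ref{thm_main} gives
\[
\sqrt{\gin_>(P)}=(x_{1,0},x_{1,1})\cap(x_{1,0},x_{2,0})\cap(x_{2,0},x_{2,1})
\]
whenever $x_{i,0}>x_{i,1}>x_{i,2}$ for $i=1,2$. The facet $F_{(2,2)}$ is a
$2\times2$ submatrix, so it is dependent modulo $P$. Its type is realized in
$\Delta(P)$ by $\{x_{1,0},x_{1,1},x_{2,1},x_{2,2}\}$.
\end{example}

\begin{remark}\label{rem_multideg}
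Let $P$ be a prime ideal, over any field. Its multidegree polynomial
$\mathcal C(S/P;\ttt)$ is the part of lowest total degree of
\[
\ttt^{\bm+\one}\,\Hilb_{S/P}(\one-\ttt)
=\ttt^{\bm+\one}\,L(t_1^{-1},\ldots,t_p^{-1}),
\]
where $\bm=(m_1,\ldots,m_p)$ and $L$ is the Laurent polynomial of Lemma
\ref{lem_monomial} for any initial ideal of $P$. The maximal exponent vectors
of $L$ are the elements of $\mathcal B$, and they all have the same sum. So the
support of $\mathcal C(S/P;\ttt)$ is $\{\bm+\one-\bb\mid\bb\in\mathcal B\}$.
Lemma \ref{lem_exchange} is the axiom that makes $\mathcal B$ the set of bases
of a discrete polymatroid (see \cite[Chapter 12]{HH}), and the support is the
set of bases of its dual. This recovers the polymatroid property from
\cite{CCLMZ} on which the proof in \cite{CCC} is based.
\end{remark}

\end{document}
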